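\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\arabic*),itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Calc}{\mathsf{Calc}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{\widetilde{\partial}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Der}{Der}

\title{\textbf{A strict homotopy calculus on\\ noncommutative fields and forms}}
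\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the whole homotopy calculus of an associative algebra can be read
off a quasi-free model by closed formulas, over any commutative ring. The
transpose of the Kontsevich--Soibelman operad acts strictly on the vector fields
and forms of the model, and we join this algebra to the Hochschild pair by
explicit quasi-isomorphisms. This refines the $\Calc_\infty$-structure that
Tamaroff obtained in characteristic zero by homotopy transfer. The main step is
an explicit integral equivalence between the Kontsevich--Soibelman operad and
its transpose. We also prove that no single morphism fixing the braces gives
such an equivalence.
\end{abstract}

\section{Introduction}

The Hochschild cohomology and homology of an associative algebra $A$ behave like
the polyvector fields and the differential forms of a manifold. The cup product,
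the Gerstenhaber bracket, the cap product and Connes' operator make them an
algebra over a $2$-colored operad $\Calc$, the Tamarkin--Tsygan calculus of
$A$~\cite{DGT,TT}. These operations come from an action of a dg operad, the
Kontsevich--Soibelman operad $\KS$, on the pair of complexes $(C^*(A),C_*(A))$.
In characteristic zero $\KS$ is formal with homology $\Calc$~\cite{KS,DTT,Wil},
so this action amounts to a $\Calc_\infty$-structure. In positive characteristic
one works with $\KS$ itself, whose equivariant operations govern, for example,
the $p$-curvature of periodic cyclic homology~\cite{Chen}.

If $B=(TV,\partial)$ is a quasi-free model of $A$, the Hochschild complexes can
be replaced by the much smaller complexes of fields and forms
\[
\X^*(B)=s^{-1}\cone(B\longrightarrow\Der(B)),\qquad
\Theta_*(B)=\cone(B\otimes V\longrightarrow B).
\]
Tamaroff~\cite[Theorems 1.1 and 1.4]{Tam} proved that, over a field of
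characteristic zero, this pair has a $\Calc_\infty$-structure equivalent to that
of the Hochschild pair, and he gave formulas for the cup product, the bracket
and Connes' operator. The structure is produced by homotopy transfer along a
retraction that is not made explicit. No formula is given for the cap product,
or for any higher operation involving forms.

Passing from $A$ to $V$ is a form of Koszul duality, and several parts of the
structure are known to survive it. Herscovich~\cite{Her} and
Han--Liu--Wang~\cite{HLW} treat the full calculus on homology, under finiteness
assumptions. At the chain level, Keller~\cite{Ke2} treats the cochains, as a
$B_\infty$-algebra, for augmented dg algebras over a field. The chains, with
Connes' operator alone, are treated in~\cite{CQ,VdB,HR}. In another direction,
Iwanari~\cite{Iwa} constructs a Morita invariant homotopy calculus over any base
by $\infty$-categorical methods. As far as we know, the action of cochains on
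chains has not been described on a model beyond the level of homology. That is
what we do here.

A form on $B$ is a cyclic word with one marked letter, and so is a Hochschild
chain. But a cochain merges several letters into one, whereas a field expands
one letter into several. Write $\KS=(\Br,\U)$, where $\Br$ is the braces operad
and $\U$ consists of the operations on chains. The operad suited to fields and
forms is then the \emph{transpose} $\KS^t=(\Br,\U^{\op})$, in which operations
on chains are composed in the opposite order.

\begin{theorem}\label{thm:main}
There are an explicit dg operad $\R$ and surjective quasi-isomorphisms
\[
\KS\longleftarrow\R\longrightarrow\KS^t,
\]
defined over $\mathbb Z$ and equal to the identity on $\Br$, such that the
following holds for every quasi-free dg algebra or dg category
$B=(TV,\partial)$ over every commutative ring $\kk$.
\begin{enumerate}
\item The pair $(\X^*(B),\Theta_*(B))$ is a strict $\KS^t$-algebra. An operation
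on $n$ fields and at most one form is given by a formula independent of $B$,
which is polynomial of degree at most $n$ in $\partial$.
\item If $B$ is cofibrant, there are explicit surjective quasi-isomorphisms of
$\R$-algebras
\[
(C^*(B),C_*(B))\longleftarrow(Z,Y)\longrightarrow(\X^*(B),\Theta_*(B)).
\]
If moreover $B$ is a model of $A$ and the unit of $A$ is a cofibration of
complexes, these $\R$-algebras are quasi-isomorphic to $(C^*(A),C_*(A))$.
\item For arbitrary $B$, the first assertion of \textup{(2)} holds for the
Hochschild complexes of the second kind.
\end{enumerate}
\end{theorem}

No augmentation, boundedness or finiteness is assumed. Over a field, the
condition on the unit says only that it is non-zero. Part (1) is a formal dual
of the construction of Kontsevich and Soibelman, and the content of the theorem
lies in the comparison. The result of~\cite{Tam} follows, now with finite
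formulas (Corollary~\ref{cor:Q}). Theorem~\ref{thm:formulas} spells out all the
operations of the calculus, including the cap product and the Cartan homotopy.

To build $\R$ we introduce a complex $\M$ of graphs with one oriented cycle,
which we call wheels, and on which $\U$ acts in two commuting ways. The simplest
wheel $\mu$ is the formula for the Mukai pairing of an $A_\infty$-algebra; see
\cite[Section 5.3]{She}.

\begin{theorem}\label{thm:wheels}
Each of the two actions on $\mu$ is a homotopy equivalence $\U\to\M$, of degree
$-2$.
\end{theorem}

One would like to have $\KS$ itself in part (1) of Theorem~\ref{thm:main}. This
cannot be arranged by any change of the operations on forms within $\KS^t$.

\begin{theorem}\label{thm:nogo}
Over no field is there a quasi-isomorphism of operads $\KS\to\KS^t$ that is the
identity on $\Br$.
\end{theorem}

Cofibrancy cannot be dropped from part (2) either, as we show by an example. Our
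use of triangular matrices follows Keller~\cite{Ke1}, and the principle that an
invertible bimodule yields a zigzag of operads is that of
Campos--Willwacher~\cite{CW}. We expect $\R$ to correspond to the half-turn of a
cylinder, but we neither prove nor use this.

In Section~\ref{sec:prelim} we recall the Hochschild complexes and the small
resolution of a quasi-free algebra. In Section~\ref{sec:diagrams} we construct
$\Br$, $\U$ and $\M$, and in Section~\ref{sec:wheels} we prove
Theorems~\ref{thm:wheels} and~\ref{thm:nogo}. Section~\ref{sec:main} contains
the proof of Theorem~\ref{thm:main} and the formulas. In Section~\ref{sec:other}
we lift Herscovich's duality to the chain level and give two examples.

Throughout, modules are homologically $\mathbb Z$-graded, $s$ is the suspension,
the Koszul sign rule is in force, and algebras are unital. We write the proofs
for algebras. For dg categories, use quivers on a fixed set of objects in place
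of modules, and closed paths in chains and forms. The proofs are unchanged,
because the only permutations of tensor factors that occur are rotations of
closed paths.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hochschild complexes}

Let $\OO$ be a graded non-symmetric operad. For sequences $f=(f_p)_{p\geq0}$
with $f_p\in\OO(p)$, we write $f\{g_1,\dots,g_n\}$ for the sum of all
order-preserving insertions of $g_1,\dots,g_n$ into $f$, and we put
$[f,g]=f\{g\}-(-1)^{|f||g|}g\{f\}$. A \emph{unital multiplication} consists of a
sequence $m$ of degree $-1$ and an element $u\in\OO(0)$ of degree $1$ such that
$m\{m\}=0$ and
\begin{equation}\label{eq:unit}
m_2\circ_1u=1,\qquad m_2\circ_2u=-1,\qquad m_p\circ_ju=0\quad(p\neq2).
\end{equation}
We call $f$ \emph{normalized} if $f_p\circ_ju=0$ for all $p$ and $j$. The
relations~\eqref{eq:unit} alone imply that $m\{m\}$ is normalized, and that
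$[m,f]$ is normalized if $f$ is. Indeed, when $u$ is put in a given input, only
two terms survive, and they cancel.

A dg algebra $A$ gives a unital multiplication on the endomorphism operad of
$sA$, namely
\[
m(sa)=-s\partial a,\qquad m(sa,sa')=(-1)^{|a|}s(aa'),\qquad u=s1.
\]
With $\bar A=A/\kk1$, the Hochschild complexes are defined by
\[
sC^*(A)=\prod_{p\geq0}\hom((s\bar A)^{\otimes p},sA),\qquad
sC_*(A)=\bigoplus_{p\geq0}sA\otimes(s\bar A)^{\otimes p}.
\]
Their differentials are $[m,-]$ and $L_m$, where $L_f$ applies $f$ to cyclically
consecutive entries in all possible ways. Exchanging the product and the sum
gives the complexes of the second kind, $C^*_{\II}(A)$ and $C_*^{\II}(A)$;
see~\cite{PP}.

\subsection{Models and the small resolution}

A dg algebra $B=(TV,\partial)$ is \emph{quasi-free} if its underlying graded
algebra is the tensor algebra of a graded module $V$. We allow constant and
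linear terms in $\partial V$. It is \emph{triangulated} if
$V=\bigoplus_{j\geq1}V(j)$, with each $V(j)$ free and
$\partial V(j)\subseteq T(V(<j))$. An algebra is \emph{cofibrant} if it is a
retract of a triangulated one. A \emph{model} of $A$ is a surjective
quasi-isomorphism $B\to A$ with $B$ quasi-free and cofibrant.

Let $\mathsf{Bar}(B)=\bigoplus_pB\otimes\bar B^{\otimes p}\otimes B$ be the
normalized bar resolution. Its differential is $\partial'+\partial$, where
$\partial'$ is the alternating sum of the faces and $\partial$ carries the sign
$(-1)^p$. Put
\[
K(B)=\partial'(\mathsf{Bar}_2(B))\oplus\bigoplus_{p\geq2}\mathsf{Bar}_p(B).
\]
For $B$ quasi-free, the quotient by $K(B)$ is the small resolution
$S(B)=\cone(B\otimes V\otimes B\to B\otimes B)$. The projection $\pi$ has an
evident section $i_0$ as a map of graded bimodules. We have
$\X^*(B)=\hom_{B^e}(S(B),B)$ and $\Theta_*(B)=B\otimes_{B^e}S(B)$. Thus $\pi^*$
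embeds $\X^*(B)$ in the Hochschild cochains as the $0$-cochains and the
derivations, and $\pi_*$ maps the Hochschild chains onto $\Theta_*(B)$.

The next lemma is essentially classical, and the homotopy in its proof comes
from the connection of Cuntz and Quillen~\cite{CQ}.

\begin{lemma}\label{lem:small}
For every quasi-free $B$, the maps $\pi^*\colon\X^*(B)\to C^*_{\II}(B)$ and
$\pi_*\colon C_*^{\II}(B)\to\Theta_*(B)$ are quasi-isomorphisms. If $B$ is
cofibrant, the same holds for $C^*(B)$ and $C_*(B)$.
\end{lemma}

\begin{proof}
Define a bimodule map $h_0$ to be zero for $p=0$, and for $p\geq1$ by
\[
h_0[b_1|\cdots|b_{p-1}|v_1\cdots v_n]
=(-1)^p\sum_j[b_1|\cdots|b_{p-1}|v_1\cdots v_{j-1}|v_j]\,v_{j+1}\cdots v_n.
\]
In $\partial'h_0$ the last two faces telescope to the identity. The other faces
cancel $h_0\partial'$ if $p\geq2$, and give $-i_0\pi$ if $p=1$. Hence
$[\partial',h_0]=1-i_0\pi$. On $K=K(B)$ we get
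$[\partial'+\partial,h_0]=1+\nu$, where $\nu=[\partial,h_0]$ is a bimodule map
that raises $p$ by one.

For the second kind, the cokernel of $\pi^*$ is $\bigoplus_p\hom_{B^e}(K_p,B)$
and the kernel of $\pi_*$ is $\prod_pB\otimes_{B^e}K_p$. On both, the geometric
series inverts $1+\nu$. A complex with a null-homotopic automorphism is
contractible, which proves the first claim.

If $B$ is triangulated, attach to a tensor of monomials the multiset of the
weights $j$ of its letters. The map $h_0$ preserves it, and $\partial$ replaces
one weight by finitely many smaller ones. The multiset order is well founded, so
$\nu$ is locally nilpotent and $K$ is a contractible bimodule. If $B$ is a
retract of a triangulated algebra $B'$, then $K(B)$ is a retract of the
$B$-bimodule $K(B')$, so it is contractible too. The second claim follows.
\end{proof}

For triangulated $B$, the perturbation lemma now gives the deformation retract
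$i=\sum_n(-h_0\partial)^ni_0$, $h=\sum_n(-h_0\partial)^nh_0$, for which a
formula is requested in~\cite{Tam}. We will not need it.

\section{Operads of diagrams}\label{sec:diagrams}

We construct $\KS$ and the complex of wheels together, over $\mathbb Z$. All
signs come from the Koszul rule and from~\eqref{eq:unit}.

\subsection{Networks}

Fix a finite set $I$. We consider directed graphs in which each vertex has one
output and an ordered list of inputs. Unattached inputs are called \emph{legs}.
A vertex is \emph{black} (written $m$, of degree $-1$), a \emph{unit} (written
$u$, of degree $1$, without inputs) or \emph{white} (of degree $0$). The white
vertices are labelled bijectively by $I$. A \emph{network} is such a graph of
one of three shapes.
\begin{enumerate}
\item A \emph{tree} is a planar rooted tree, drawn with its root at the bottom.
A bare edge is a tree with one leg.
\item A \emph{cylinder} is a list of trees $(T_0,\dots,T_r)$ with one leg
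marked. Reading from left to right orders its roots and its legs cyclically.
\item A \emph{wheel} is a connected graph in which every output is attached to
an input. It has a unique oriented cycle, the \emph{rim}. At a vertex of the
rim, the trees attached before the rim input are the \emph{left branches}, and
those attached after it are the \emph{right branches}. One left leg and one
right leg are marked. Cutting an edge of the rim produces a planar tree, and the
resulting cyclic orders of the left legs and of the right legs do not depend on
the cut.
\end{enumerate}
The odd vertices of a network are ordered, and a change of order multiplies the
network by the sign of the permutation. In formulas, the order is the one in
which the vertices are written.

We take formal linear combinations of networks, allowing infinite ones in which
the number of vertices is bounded. We impose the relations~\eqref{eq:unit}, and
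the relation that a unit attached to a white vertex gives zero. These rules
overlap only when two units feed one vertex, and then they agree because $u$ is
odd. So the networks in which no unit feeds a vertex are linearly independent.

There are three compositions, all given by gluing. Each is zero if the numbers
of edges to be glued differ.
\begin{itemize}[itemsep=0pt]
\item A normalized sum of trees can be substituted for a white vertex.
\item For cylinders $\alpha$ and $\beta$, the cylinder $\alpha\beta$ is obtained
by gluing the roots of $\beta$ to the legs of $\alpha$ in cyclic order, with the
zeroth root glued to the marked leg.
\item For a wheel $\omega$, the wheel $\omega(\alpha,\beta)$ is obtained by
gluing in the same way $\alpha$ to the left legs and $\beta$ to the right legs.
\end{itemize}
Thus cylinders form an associative algebra, in which the sets of labels combine
by disjoint union, and this algebra has two commuting right actions on wheels.
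All of this is compatible with substitution.

A \emph{skeleton} is a network without unmarked legs. We write skeleta in brace
notation. The letter $a$ denotes the marked leg of a cylinder or the marked left
leg of a wheel, $e$ denotes the marked right leg, and $*$ denotes the place
where the rim is cut. \emph{A skeleton stands for the sum of all networks
obtained from it by adding unmarked legs.} These are added as new inputs of
black and white vertices and, in a cylinder, also as bare edges anywhere after
$T_0$. For example, $(a)$ is the identity cylinder, and
\[
L_x=(a,x)+(x\{a\}),\qquad i_x=(m\{a,x\}),\qquad\Delta=(u,a)
\]
are the Lie derivative, the contraction and Connes' operator. To glue a skeleton
$(T_0,\dots,T_r)$ to another skeleton, one grafts $T_0$ on the marked leg and
attaches $T_1,\dots,T_r$, in cyclic order and in all possible ways, at the
places where legs can be added.

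Let $\delta_0$ be the derivation that acts on vertices by
\[
m\longmapsto-m\{m\},\qquad x\longmapsto-[m,x],\qquad u\longmapsto0.
\]
It respects the relations because $m\{m\}$ and $[m,x]$ are normalized. The brace
identity $f\{g\}\{h\}=f\{g\{h\}\}+f\{g,h\}\pm f\{h,g\}$ gives $\delta_0^2=0$. We
also have $L_m^2=L_{m\{m\}}=-\delta_0L_m$, since the terms with two black
vertices side by side cancel. Therefore the twisted differentials
\begin{gather*}
\delta T=\delta_0T+[m,T],\qquad \delta\alpha=\delta_0\alpha+[L_m,\alpha],\\
\delta\omega=\delta_0\omega-(-1)^{|\omega|}\bigl(\omega(L_m,1)+\omega(1,L_m)\bigr)
\end{gather*}
square to zero and are derivations for the three compositions.

\subsection{Diagrams}

A \emph{diagram} is a skeleton in which every black vertex has at least two
inputs and there are no units, except that $T_0=u$ is allowed in a cylinder. A
cylinder is \emph{degenerate} if $T_j=u$ for some $j\geq1$. Let $\Br(I)$,
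$\U(I)$ and $\M(I)$ be the spans of the tree, cylinder and wheel diagrams, where
cylinders are taken modulo degenerate ones.

\begin{lemma}\label{lem:diagrams}
The diagrams form finite bases of $\Br(I)$, $\U(I)$ and $\M(I)$. Gluing a unit
to an added leg of a diagram gives zero or a degenerate cylinder. The three
compositions and $\delta$ induce operations on $\Br$, $\U$ and $\M$, and $\delta$
sends a diagram to the sum of the results of the following moves.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Split a vertex into itself and a new black vertex, joined by an edge, so
that the upper one takes a block of consecutive inputs and every black vertex
has at least two inputs. The sign is $-$ if the new vertex is the lower one, and
$+$ otherwise. When a black vertex is split, the lower one counts as new.
\item In a cylinder, attach two or more cyclically consecutive roots to a new
black vertex, with sign $+$. The tree containing $T_0$ becomes the zeroth tree.
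\end{enumerate}
In both moves the new vertex comes first in the order.
\end{lemma}

\begin{proof}
A diagram is the only term without unmarked legs in the sum it stands for, so
the diagrams are independent. Counting leaves shows that a tree or cylinder
diagram has at most $|I|$ black vertices and a wheel diagram at most $|I|+2$.
Hence there are finitely many.

A unit glued to an added leg feeds a white vertex, or feeds a black vertex with
at least three inputs, or becomes a tree $T_j$ with $j\geq1$. This proves the
second claim. Degenerate cylinders form a right ideal, which is stable under
$\delta_0$ and, by the cancellation in~\eqref{eq:unit}, under left
multiplication by $L_m$. So all the operations are well defined modulo
degenerate cylinders.

Gluing and substitution never lower the number of inputs of a black vertex. A
unit glued to a marked leg gives zero or a degenerate cylinder, or becomes the
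zeroth tree, or deletes a binary black vertex. Hence composites of diagrams are
sums of diagrams.

Finally, the definition of $\delta$ produces the moves (a) and (b), together
with terms that contain a black vertex with fewer than two inputs. Put that
vertex first in the order. A black vertex without inputs occurs twice at each
place where a leg can be added: with sign $+$ from $\delta_0$ or $L_m\alpha$,
and with sign $-$ from gluing $m$ or $L_m$ to the legs. A black vertex with one
input occurs twice on each edge: with sign $-$ from the upper end of the edge,
and with sign $+$ from its lower end. The only exception is the edge leaving a
unit, where $m\{u\}=0$. So all these terms cancel.
\end{proof}

\subsection{The Kontsevich--Soibelman operad and its transpose}

The pair $\KS=(\Br,\U)$ is a $2$-colored dg operad, in which $\U(I)$ is the
space of operations on $|I|$ cochains and one chain. It is the integral form of
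the operad of~\cite[Section 11]{KS} and~\cite{Wil}, up to an operadic
suspension. We put $\KS^t=(\Br,\U^{\op})$.

The action on $(sC^*(A),sC_*(A))$ is by evaluation. We place $m$, $u$ and the
given cochains at the vertices, feed a chain to the legs with its zeroth entry
at the marked leg, and read the result at the roots. Since $m\{m\}$ evaluates to
zero, $\delta$ becomes the usual differential of a multilinear operation. The
same formulas act on the complexes of the second kind, because cochains of
bounded arity change the length of a chain by a bounded amount.

All operations are linear in the chain. So, over a fixed $\Br$-algebra, the
possible second components form a category of dg modules, with shifts and cones.
We suppress suspensions when naming algebras over these operads.

\section{Wheels and self-duality}\label{sec:wheels}

\subsection{The Mukai wheel}

The wheel
\[
\mu=m\{a,m\{*,e\}\}\in\M(\varnothing)
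\]
has degree $-2$. No move applies to it, so it is a cycle, and
$\alpha\mapsto\mu(\alpha,1)$ and $\beta\mapsto\mu(1,\beta)$ are chain maps.
These are the maps of Theorem~\ref{thm:wheels}.

By a \emph{cube} we mean a complex with a basis indexed by the subsets of a
non-empty finite set, whose differential adds each missing element with
coefficient $\pm1$. A cube is the cone of an isomorphism, so it is acyclic.

\begin{proof}[Proof of Theorem~\ref{thm:wheels}]
Reversing all planar orders and replacing $u$ by $-u$ respects the relations,
the compositions and $\delta$. It exchanges the two actions and sends $\mu$ to
$-\mu$. So it suffices to treat $\Phi(\alpha)=\mu(\alpha,1)$. Our complexes are
free of finite rank, so it is enough to show that $\Phi$ is a quasi-isomorphism,
and all the filtrations below are finite.

Call a rim vertex of a wheel diagram
\begin{itemize}[itemsep=0pt]
\item \emph{inert} if it is black and has no right branch other than, possibly,
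the bare leg $e$;
\item \emph{closed} if it is black and has exactly one right branch, which is
not the bare leg $e$;
\item \emph{open} if it is white, or black with at least two right branches.
\end{itemize}
The diagrams all of whose rim vertices are inert span a subcomplex $\M_0$.

\smallskip\noindent\emph{Step 1: $\M/\M_0$ is acyclic.}
Filter by the number of vertices that lie on the rim or in left branches. No
move lowers this number. The moves that preserve it are the splittings whose
upper vertex lies in a right branch. Among these, the only one that changes the
type of a rim vertex is
\[
v\{T_1,\dots,T_p,*,S_1,\dots,S_q\}\longmapsto
m\{T_1,\dots,T_p,*,v\{S_1,\dots,S_q\}\}.
\]
This move applies exactly when $v$ is open, and it produces a closed vertex.
Every closed vertex arises in this way from a unique open one.

Now filter the associated graded complex by the number of vertices minus the
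number of closed rim vertices. The displayed move preserves this number and the
other remaining moves raise it. The new graded complex is a direct sum, indexed
by the diagrams without closed rim vertices. The summand of such a diagram has a
basis indexed by the subsets of its open rim vertices. Outside $\M_0$ there is
at least one of these, so each summand is a cube.

\smallskip\noindent\emph{Step 2: $\Phi\colon\U\to\M_0$ is a quasi-isomorphism.}
Cut the rim just above the vertex that carries $e$. A diagram in $\M_0$ then
takes the form
\[
[w_1|\cdots|w_l;S_1\cdots S_q]
=m\{w_1,m\{w_2,\dots,m\{w_l,m\{S_1,\dots,S_q,*,e\}\}\dots\}\},
\]
where $l,q\geq0$ and the $w_j$ are non-empty lists of trees. The gluing rule
gives, for $T_0\neq u$,
\begin{align*}
\Phi(T_0,\dots,T_r)&=\sum_{0\leq i\leq j\leq r}
\pm[T_{j+1}\cdots T_rT_0\cdots T_i;T_{i+1}\cdots T_j],\\
\Phi(u,T_1,\dots,T_r)&=\pm[\;;T_1\cdots T_r].
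\end{align*}
Filter $\U$ by $r$ and $\M_0$ by $q$. Move (b) lowers $r$, every splitting of
the vertex carrying $e$ lowers $q$, and the other moves preserve these numbers.
The map $\Phi$ is filtered, and its associated graded map sends
$(T_0,\dots,T_r)$ to $\pm[T_0;T_1\cdots T_r]$ and $(u,T_1,\dots,T_r)$ to
$\pm[\;;T_1\cdots T_r]$. It is therefore injective, and its cokernel is spanned
by the diagrams in which the list $w_1\cdots w_l$ has length $N\geq2$.

Filter this cokernel by the number of vertices off the rim. The only moves that
remain cut one list $w_j$ into two non-empty lists. The graded complex is thus a
sum of cubes on the $N-1\geq1$ gaps of $w_1\cdots w_l$, and it is acyclic.
\end{proof}

\subsection{The operad $\R$}

Regard $\M$ as a $\U^{\op}$-$\U$-bimodule by
$\beta\cdot\omega\cdot\alpha=(-1)^{|\beta|(|\omega|+|\alpha|)}\omega(\alpha,\beta)$,
and form the triangular algebra
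\[
\mathsf T=\begin{pmatrix}\U^{\op}&s\M\\0&\U\end{pmatrix}.
\]
The element $s\mu$ is a cycle of degree $-1$ and of square zero, so we may give
$\mathsf T$ the differential $\delta+[s\mu,-]$. Since $\mu$ has no white
vertices, this is still a derivation for substitution. Hence
$\R=(\Br,\mathsf T)$ is a $2$-colored dg operad.

\begin{corollary}\label{cor:roof}
The projections $\KS\leftarrow\R\to\KS^t$ onto the diagonal entries are
surjective quasi-isomorphisms over every commutative ring.
\end{corollary}

\begin{proof}
Their kernels are shifted cones of the two maps in Theorem~\ref{thm:wheels}, so
they are contractible.
\end{proof}

\subsection{The zigzag cannot be shortened}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Such a morphism is a quasi-isomorphism $\phi\colon\U\to\U$ that reverses
products and commutes with substitution. We first determine the image of
$\rho_x=(a,x)$, and then deduce that the Lie derivative along a cup product is
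null-homotopic, which is false.

A cylinder diagram of degree $0$ either has only white vertices, or has one
black vertex and $T_0=u$. Those of the first kind span a subalgebra of the
degree $0$ part of $\U$, and those of the second kind span a two-sided ideal
$J$. Both are stable under substitution of trees with only white vertices.

The diagrams with the single white vertex $x$ have degrees $-1$, $0$ and $1$. In
degree $-1$ they are $i_x$ and $i'_x=(m\{x,a\})$. In degree $0$ they are
$\rho_x$, $\lambda_x=(x\{a\})$, $\sigma_x=(x,a)$ and the two cycles
$\Delta i_x,\Delta i'_x\in J$. By Lemma~\ref{lem:diagrams} and the gluing rule,
\[
\delta\rho_x=\delta\sigma_x=-\delta\lambda_x=i_x+i'_x,\qquad
\Delta\rho_x=\Delta\sigma_x,\qquad\lambda_x\Delta=0,\qquad\Delta J=0.
\]
Since $\U(\varnothing)$ has basis $1,\Delta$ and zero differential,
$\phi(\Delta)$ is a non-zero multiple of $\Delta$. The element
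$\rho_x\Delta=L_x\Delta$ is a non-zero cycle of top degree, so its image under
$\phi$ is a non-zero cycle. Thus $\Delta\phi(\rho_x)\neq0$ and
$\Delta\,\delta\phi(\rho_x)=0$. Left multiplication by $\Delta$ is injective on
the span of $i_x$ and $i'_x$, so $\phi(\rho_x)$ is a cycle. It follows that,
modulo $J$,
\[
-\phi(\rho_x)\equiv\psi_x=c_1L_x+c_2(\rho_x-\sigma_x),\qquad c_1\neq0.
\]

The relation $[\rho_x,\rho_y]=\rho_{[x,y]}$ gives
$[\psi_x,\psi_y]=\psi_{[x,y]}$. The diagram $(x,y,a)$ does not occur on the
right. On the left it occurs only in $\sigma_x\sigma_y$, $\sigma_x\rho_y$ and
$\rho_y\sigma_x$, and the last two contributions cancel, so its coefficient is
$c_2^2$. Hence $c_2=0$. Then $[L_x,L_y]=L_{[x,y]}$ gives $c_1=1$.

Next put $\rho_{x,y}=(a,x,y)$. The gluing rule gives
\[
[\rho_z,\rho_{x,y}]=\rho_{[z,x],y}+\rho_{x,[z,y]}+\rho_{z\{x,y\}}.
\]
Let $H_{x,y}$ be the part of $\phi(\rho_{x,y})$ with only white vertices.
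Applying $\phi$ and reducing modulo $J$, we get
\[
[L_z,H_{x,y}]-H_{[z,x],y}-H_{x,[z,y]}=-L_{z\{x,y\}}.
\]
This identity of networks involves no units, so it remains true when the vertex
$z$ is painted black. It then reads $\delta H_{x,y}=-L_{m\{x,y\}}$.

But $L_{m\{x,y\}}$ is not a boundary. For $A=\kk[t_1,t_2]$ and the cocycles
$x=\partial/\partial t_1$ and $y=\partial/\partial t_2$, it sends the cycle
$st_1\otimes st_2$ to $\pm s1$, which is non-zero in homology.
\end{proof}

\section{Main results}\label{sec:main}

We now fix a quasi-free dg algebra $B=(TV,\partial)$.

\subsection{The action on fields and forms}

Let $W=V\oplus\kk\xi$, with $\xi$ of degree $-1$. (For a category, add one such
loop at each object.) Give $\tB=TW$ the square-zero derivation
\[
\tp b=\partial b-[\xi,b]\quad(b\in B),\qquad\tp\xi=-\xi^2.
\]
A \emph{field} is a derivation $X$ of $\tB$ such that $X(W)\subseteq B$. Let $d$
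be the universal derivation of $\tB$, taken of degree $0$. A \emph{form} is an
element of $\Omega^1_{\tB}/[\tB,\Omega^1_{\tB}]\cong W\otimes\tB$ that is a sum
of terms $dw\,b$ with $w\in W$ and $b\in B$. We write $\LL_X$ for the Lie
derivative along a derivation $X$. Direct computation gives
\begin{align*}
[\tp,X](v)&=[\partial,X](v)+(-1)^{|X|}[X(\xi),v],&
[\tp,X](\xi)&=\partial X(\xi),\\
\LL_{\tp}(b\,dv)&=\LL_\partial(b\,dv)+d\xi\,[b,v],&
\LL_{\tp}(d\xi\,b)&=-d\xi\,\partial b.
\end{align*}
So fields and forms are the complexes $s\X^*(B)$ and $s^{-1}\Theta_*(B)$.

Consider the operad $\OO_r(q)=\hom(W,W^{\otimes q})$, whose inputs are the
tensor factors \emph{numbered from right to left}:
\begin{equation}\label{eq:coend}
f\circ_jg=(-1)^{|f||g|}(1^{\otimes(q-j)}\otimes g\otimes1^{\otimes(j-1)})f.
\end{equation}
Put $m_r=-\tp|_W$, and define $u_r\colon W\to\kk$ by $u_r(\xi)=1$ and
$u_r(V)=0$. Then $m_r\{m_r\}=0$ because $\tp^2=0$. The only terms of $m_r$ that
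contain $\xi$ are $v\mapsto[\xi,v]$ and $\xi\mapsto\xi^2$, and they
give~\eqref{eq:unit}. So $(m_r,u_r)$ is a unital multiplication. We identify a
field $X$ with the normalized element $-X|_W$. With this sign, the bracket of
$\OO_r$ is the commutator of derivations and $[m_r,-]$ is $[\tp,-]$.

We evaluate trees in $\OO_r$. Up to our conventions, this gives the dual braces
of~\cite{Tam}. A cylinder $(T_0,\dots,T_n)$ acts on a word
$w_n\cdots w_1\,dw_0$ by applying $T_j$ to $w_j$ and then placing $d$ on the
letter at the marked leg. It acts by zero on words of other lengths. For the
basic operations on duals of operadic modules, compare~\cite{FK}.

\begin{proposition}\label{prop:action}
These rules make fields and forms into a $\KS^t$-algebra.
\end{proposition}

\begin{proof}
This is the evaluation of Section~\ref{sec:diagrams} with all arrows reversed,
so gluing of cylinders becomes composition in the opposite order. On a given
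element only finitely many networks act non-trivially, because every vertex
takes values in the direct sum $TW$.

Degenerate cylinders kill forms, since $u_r(V)=0$. By
Lemma~\ref{lem:diagrams}, the value of a diagram is then killed by applying
$u_r$ to any unmarked letter, so it is again a field or a form. The cylinder
$L_x$, evaluated at $X$, acts as $-\LL_X$, and $L_m$ acts as $-\LL_{\tp}$. As
products are reversed, $[L_m,-]$ becomes $[\LL_{\tp},-]$. Hence $\delta$ becomes
the differential of an operation.
\end{proof}

A tree or cylinder diagram with $n$ white vertices has at most $n$ black ones,
so this proves part (1) of Theorem~\ref{thm:main}.

\subsection{The comparison}

Let $\OO_\ell$ be the endomorphism operad of $sB$, with its unital
multiplication $(m_\ell,u_\ell)$. We join it to $\OO_r$ in a non-symmetric
operad $\OO$ with three colors $\ell$, $c$ and $r$. The only further operations
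have output $c$ and inputs $(\ell^p,c,r^q)$, and they are
\[
\OO_c(p,q)=\hom((sB)^{\otimes p},W^{\otimes q}).
\]
Composition at an input $\ell$ is the usual one, composition at an input $r$ is
given by~\eqref{eq:coend}, and the composite of $f$ and $g$ at the input $c$ is
$f\otimes g$. The numbering from right to left is what makes this last rule
planar. We regard $\OO$ as an operad with one color by declaring mismatched
composites to be zero.

Define $\tau\colon sB\to B\subseteq TW$ by $\tau(sb)=b$, view $\xi$ as an
element of $\OO_c(0,1)$, and put $m_c=\tau+\xi$.

\begin{lemma}\label{lem:MC}
The elements $m=m_\ell+m_c+m_r$ and $u=u_\ell+u_r$ form a unital multiplication
on $\OO$.
\end{lemma}

\begin{proof}
Only the color $c$ needs checking. The relations~\eqref{eq:unit} hold because
$\tau(s1)=1$, because $\xi\circ u_r=-u_r(\xi)=-1$, and because $\tau$ takes
values in $TV$. The component of color $c$ of $m\{m\}$ is
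$\tau m_\ell+m_c\otimes m_c+\tp m_c$. Its values on the empty word, on $sb$ and
on $sb\otimes sb'$ are
\[
\xi^2+\tp\xi,\qquad-\partial b+[\xi,b]+\tp b,\qquad
(-1)^{|b|}bb'-(-1)^{|b|}bb'.
\]
All three vanish, and there are no terms on longer words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:roof} and Proposition~\ref{prop:action}, only (2) and (3)
remain. Assume first that $B$ is cofibrant.

\smallskip\noindent\emph{Step 1: cochains.}
Let $Z=Z_\ell\oplus Z_c\oplus Z_r$ consist of the normalized elements of $\OO$
that send each given argument to a finite sum. Thus
\[
Z_\ell=sC^*(B),\qquad Z_c=\prod_p\hom((s\bar B)^{\otimes p},B),\qquad
Z_r=s\X^*(B).
\]
By Lemma~\ref{lem:MC}, evaluation of trees makes $Z$ a $\Br$-algebra with
differential $[m,-]$. An operation with output $\ell$ or $r$ has inputs of that
color only, so the projections onto $Z_\ell$ and $Z_r$ are morphisms.

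The summand $Z_c$ is a subcomplex. The components of the differential from
$Z_\ell$ and from $Z_r$ to $Z_c$ are
\[
f\longmapsto\tau f,\qquad X\longmapsto-(-1)^{|X|}\bigl(X(\xi)+X\tau\bigr).
\]
The first is bijective and identifies $Z_c$ with $C^*(B)$. The second is
injective and has the same image as $\pi^*$, so it is a quasi-isomorphism by
Lemma~\ref{lem:small}. The kernels of the two projections are shifted cones of
these two maps. Hence both projections are quasi-isomorphisms.

\smallskip\noindent\emph{Step 2: wheels.}
Take a wheel with elements of $Z$ at its white vertices. Cut the rim, and color
the left branches $\ell$, the rim $c$ and the right branches $r$. Evaluation in
$\OO$ gives a map $(sB)^{\otimes p}\to W^{\otimes q}$. Given a chain, rotate it
so that its zeroth entry is at the marked left leg, apply this map, and place
$d$ on the letter at the marked right leg. Another cut replaces a map
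$f\otimes g$ by $(-1)^{|f||g|}g\otimes f$. These differ by rotations of the
source and the target, so the result does not depend on the cut.

By Lemma~\ref{lem:diagrams}, a wheel diagram kills degenerate chains, and its
values have no unmarked letter $\xi$. It therefore defines a map
$sC_*(B)\to s^{-1}\Theta_*(B)$. By construction, the wheel
$\beta\cdot\omega\cdot\alpha$ evaluates to the composite of the action of
$\alpha$ on chains, the map $\omega$, and the action of $\beta$ on forms. Since
$m\{m\}=0$ and $L_m$ acts on forms as $-\LL_{\tp}$, the differential $\delta$ of
$\M$ becomes the differential of an operation.

In $\mu$, the lower vertex receives the zeroth entry of the chain, so it
evaluates to $\tau$. The upper vertex evaluates to $\xi$ or to $\tau$. Hence
\[
\mu(sb_0)=-d\xi\,b_0,\qquad\mu(sb_0\otimes sb_1)=-(-1)^{|b_0|}b_0\,db_1,
\]
and $\mu$ vanishes on longer chains. Up to suspension signs this is $\pi_*$, so
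it is a quasi-isomorphism by Lemma~\ref{lem:small}.

\smallskip\noindent\emph{Step 3: chains.}
By Step 2, the matrices in $\mathsf T$ act on $N=\Theta_*(B)\oplus sC_*(B)$.
Adding $s\mu$ to the differential of $N$ makes $(Z,N)$ an $\R$-algebra. The
complex $N$ is a cone of $\mu$, so it is acyclic. We have an exact sequence of
modules
\[
0\longrightarrow\Theta_*(B)\overset{\iota}{\longrightarrow}N
\longrightarrow sC_*(B)\longrightarrow0,
\]
in which the action on the first term factors through $\KS^t$ and $Z_r$, and the
action on the last factors through $\KS$ and $Z_\ell$.

Put $Y=s^{-1}\cone(\iota)$. It maps onto $C_*(B)$, with kernel a cone of the
identity of $\Theta_*(B)$. It also maps onto $\Theta_*(B)$, with kernel
$s^{-1}N$. Both kernels are acyclic. Together with Step 1, this proves the first
assertion of~(2).

\smallskip\noindent\emph{Step 4: from $B$ to $A$.}
Let $\varphi\colon B\to A$ be a model, and suppose that the unit of $A$ is a
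cofibration. The complex $\bar B$ is cofibrant: in the triangulated case, filter
the monomials by the multiset order, and then pass to retracts. So
$\bar B\to\bar A$ is a quasi-isomorphism of cofibrant complexes, and hence a
homotopy equivalence. Consider the maps
\[
C^*(B)\longrightarrow C^*(B,A)\longleftarrow C^*(A).
\]
They are quasi-isomorphisms on the graded pieces of the complete filtration by
arity, so they are quasi-isomorphisms. The first is surjective. Their fibre
product $F$ therefore maps quasi-isomorphically to both $C^*(B)$ and $C^*(A)$.

Now $F$ consists of the pairs of cochains intertwined by $\varphi$. The
multiplications and the units are also intertwined by $\varphi$, and so are the
values of any network. We obtain quasi-isomorphisms of $\KS$-algebras
\[
(C^*(B),C_*(B))\longleftarrow(F,C_*(B))\longrightarrow(C^*(A),C_*(A)),
\]
where for chains we use the filtration by length. This completes the proof
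of~(2).

\smallskip\noindent\emph{Step 5: the second kind.}
For arbitrary $B$, replace the products over $p$ in $Z_\ell$ and $Z_c$ by direct
sums. This gives a $\Br$-subalgebra, since $m$ has at most two inputs of color
$\ell$. A wheel diagram with such elements at its vertices vanishes on all
sufficiently long chains, so it is defined on $C_*^{\II}(B)$. Steps 1 to 3 now
apply unchanged, using the first part of Lemma~\ref{lem:small}. This proves~(3).
\end{proof}

\begin{corollary}\label{cor:Q}
Let $Q\to\KS$ be a morphism from a cofibrant operad. There is a morphism
$Q\to\KS^t$ such that, for all $A$ and $B$ as in
Theorem~\textup{\ref{thm:main}(2)}, the $Q$-algebras $(\X^*(B),\Theta_*(B))$ and
$(C^*(A),C_*(A))$ are quasi-isomorphic.
\end{corollary}

\begin{proof}
Lift $Q\to\KS$ along the surjective quasi-isomorphism $\R\to\KS$, and project to
$\KS^t$.
\end{proof}

In characteristic zero we may take $Q=\Calc_\infty$. We recover
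\cite[Theorem 1.4]{Tam}, with each operation now given by one finite combination
of diagrams that serves for all algebras.

\subsection{Formulas for the calculus}

For fields $X$, $X'$ and letters $w_j\in W$, put
\begin{align*}
\theta_X(w_1\cdots w_q)&=\sum_jX(w_1\cdots w_{j-1})\,dw_j\,w_{j+1}\cdots w_q
\in\Omega^1_{\tB},\\
\mathrm{sh}(X',X)&=\sum_{i,j,k}1^{\otimes i}\otimes X'\otimes1^{\otimes j}
\otimes X\otimes1^{\otimes k}.
\end{align*}
On the Hochschild side, we normalize the signs of the calculus by using
$m\{x,y\}$, $[x,y]$, $i_x$, $\Delta$ and $L_x$.

\begin{theorem}\label{thm:formulas}
Let $B$ be cofibrant, and identify the homology of fields and forms with
Hochschild cohomology and homology through $Z$ and $\mu$. The Tamarkin--Tsygan
calculus is induced by the following operations.
\begin{enumerate}
\item The bracket is the commutator of derivations. The cup product of $X$ and
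$X'$ is the field $w\mapsto(-1)^{|X||X'|+|X|+|X'|}\,\mathrm{sh}(X',X)(\tp w)$.
\item The cap product is $i_X(dw\,b)=(-1)^{|X|}\,\theta_X(\tp w)\,b$.
\item Connes' operator is given by $\Delta(d\xi\,b)=db$ and $\Delta(dv\,b)=0$.
\item The Lie derivative is $\LL_X$.
\end{enumerate}
Moreover, if $S_X(d\xi\,b)=(-1)^{|X|}\theta_X(b)$ and $S_X(dv\,b)=0$, then for
every cocycle $X$ we have
\[
\LL_X=[\Delta,i_X]+[\LL_{\tp},S_X].
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:coend}, the operations in (1), (2) and (3) are the values of
$[x,y]$, $m\{x,y\}$, $i_x$ and $\Delta$ on fields and forms, and $-S_X$ is the
value of $(u,a,x)$. Claim (1) follows because $Z$ is a $\Br$-algebra. Claim (3)
follows from
\[
\mu(\Delta,1)=-m\{a,*,e\}=\mu(1,\Delta).
\]
For (2), consider the wheels
\begin{align*}
P_1&=m\{m\{a,x\},m\{*,e\}\},& P_2&=m\{a,m\{x,m\{*,e\}\}\},\\
P_3&=m\{a,m\{m\{*,e\},x\}\},& P_4&=m\{a,m\{*,m\{e,x\}\}\}.
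\end{align*}
We have $\mu(i_x,1)=-P_1$ and $\mu(1,i_x)=P_4$. Lemma~\ref{lem:diagrams} gives
\begin{gather*}
\delta\,m\{a,x,m\{*,e\}\}=-P_1-P_2,\qquad
\delta\,m\{a,x\{m\{*,e\}\}\}=P_2+P_3,\\
\delta\,m\{a,m\{*,e,x\}\}=P_3+P_4.
\end{gather*}
So $\mu(i_x,1)-\mu(1,i_x)$ is a boundary, and $\mu$ intertwines the two
contractions up to homotopy.

Finally, $i_x\Delta=(x\{a\})+(x,a)$, and therefore
\[
\delta(u,a,x)=(a,x)-(x,a)-\Delta i_x=L_x-i_x\Delta-\Delta i_x.
\]
On chains this is the usual Cartan formula. On forms, where $L_x$ acts as
$-\LL_X$ and products are reversed, it is the last formula of the statement.
Claim (4) now follows from (2) and (3).
\end{proof}

\section{Other results and computations}\label{sec:other}

\subsection{Duality}

Let $\kk$ be a field and let $A$ be a weight graded dg algebra. Suppose $A$ has
a weight graded model $B$ for which $V$ lies in positive weights and is finite
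dimensional in each weight. Define $E$ by $sE=W^\#$, the graded dual, and pair
tensor powers in the nested order. Transposition identifies $\OO_r$ with the
endomorphism operad of $sE$. Thus $(m_r,u_r)$ makes $E$ a strictly unital
$A_\infty$-algebra, the Koszul dual of $A$. We form all Hochschild complexes in
weight graded spaces, and let $\U^{\op}$ act on $C_*(E)^\#$ by transposition.

\begin{corollary}
The $\KS$-algebra $(C^*(A),C_*(A))$ and the $\KS^t$-algebra
$(C^*(E),C_*(E)^\#)$ are quasi-isomorphic as $\R$-algebras.
\end{corollary}

\begin{proof}
The spaces $B$ and $W\otimes B$ are finite dimensional in each weight. So
transposition identifies fields with $sC^*(E)$ and forms with $(sC_*(E))^\#$.
Under these identifications, the action in Proposition~\ref{prop:action} is by
definition the transposed one. Now apply Theorem~\ref{thm:main}, whose proof
respects weights.
\end{proof}

This lifts the duality of calculi proved in~\cite{Her} and~\cite{Tam} from
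homology to the full homotopy calculus.

\subsection{Examples}

\noindent\textit{The Weyl algebra.}
Let $A=\kk\langle v_1,v_2\rangle/([v_1,v_2]-1)$, over any non-zero ring. It has
no augmentation. A model is $B=\kk\langle v_1,v_2,t\rangle$, with $|t|=1$ and
$\partial t=[v_1,v_2]-1$. Indeed, giving $v_1,v_2,t$ the weights $1,1,2$ filters
$B$, and the associated graded algebra is the Koszul model of the polynomial
ring. The form $dt$ is a cycle, and $\tp t=v_1v_2-v_2v_1-1-\xi t-t\xi$.
Theorem~\ref{thm:formulas} gives
\[
i_X(dt)=(-1)^{|X|}\bigl(X(v_1)\,dv_2-X(v_2)\,dv_1-X(\xi)\,dt-X(t)\,d\xi\bigr).
\]
This is visibly a bijection from fields to forms. So the familiar duality
$\mathrm{HH}^n(A)\cong\mathrm{HH}_{2-n}(A)$, given by the cap product with the
volume class, is realized by an isomorphism of complexes, already over
$\mathbb Z$.

\medskip
\noindent\textit{A quasi-free algebra that is not cofibrant.}
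Let $B=\kk\langle v\rangle$, with $|v|=-1$ and $\partial v=v^2$. The complex
$\bar B$ is contractible, so $\mathrm{HH}_*(B)=\kk$. On the other hand, the
forms of top degree are spanned by $dv$ and $d\xi$. Both are cycles, because
$d(v^2)=dv\,v+v\,dv$ vanishes modulo commutators. Hence
$H_0(\Theta_*(B))=\kk^2$. So part (2) of Theorem~\ref{thm:main} fails without
cofibrancy, and part (3) needs the complexes of the second kind.

\end{document}
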